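\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\Boh}{\mathcal{O}}
\newcommand{\tac}{\mathrm{htac}}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
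\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large gap asymptotics\\ for the hard edge tacnode process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the large gap asymptotics of the thinned and unthinned hard edge tacnode process on $(0,s)$, a problem first treated by Liu, Yao and Zhang. In the thinned case we show that the kernel is a projection which, on $(s,\infty)$, is close in trace norm to the Airy projection. A trace identity then reduces the problem to the known Airy determinant. In the unthinned case a scalar correction of the phase reduces the calculation to two residues. Our result corrects the logarithmic term of the published unthinned formula and the constant term of the thinned one. In particular, the thinned constant contains no Painlev\'e transcendents.
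\end{abstract}

\tableofcontents

\section{Introduction}

A large family of non-intersecting paths fills a deterministic region, and the local geometry of that region selects the point process seen on the microscopic scale. A regular boundary point leads to the Airy process, and a wall against which the paths are pressed leads to the Bessel process. When the boundary touches the wall tangentially, one finds the hard edge tacnode process. Delvaux \cite{Del13} obtained it from non-intersecting squared Bessel paths with parameter $\alpha>-1$. He expressed its kernel $K_{\tac}$ through a $4\times4$ Riemann-Hilbert (RH) problem related to the inhomogeneous Painlev\'e II equation. For $\alpha=\pm\frac12$ it also describes Brownian bridges near an absorbing or reflecting wall \cite{LW17}.

Let $\mathcal K_s$ be the operator on $L^2(0,s)$ with kernel $K_{\tac}$. If each particle is kept independently with probability $\gamma$, then $\det(I-\gamma\mathcal K_s)$ is the probability that $(0,s)$ contains no particle. For the Airy kernel, the corresponding large gap asymptotics are in \cite{BBD08,DIK08,TW94} when $\gamma=1$ and in \cite{BB18,CC20} when $\gamma<1$. The tacnode kernel was treated by Yao and Zhang \cite{YZ24}, and on several intervals by Xu \cite{Xu26}. The closest work to ours, and the only treatment of $K_{\tac}$ that we know, is that of Liu, Yao and Zhang \cite{LYZ}. They represent the determinant through the Hamiltonian of a system of 24 differential equations and carry out three steepest descent analyses. The thinned constant then comes from differential identities and three orders of corrections to the parametrices.

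This paper proves their large gap theorem, in corrected form, by a shorter route. For $\gamma<1$ we perform no steepest descent analysis of the gap problem. Because $K_{\tac}$ is a projection, the fluctuations of the number of particles in $(0,s)$ can be read off from the kernel on $(s,\infty)$, where it is a small perturbation of the Airy kernel. For $\gamma=1$ we use one Deift-Zhou analysis, with the same leading phase and the same Bessel functions as \cite[Section 5]{LYZ}. The simplification is that we normalize the Bessel parametrix so that its first correction is diagonal, and absorb that correction into the phase. No correction term of the final RH problem has to be computed.

Several ingredients are borrowed. The trace identity in Lemma \ref{lem:dual} belongs to the algebra of pairs of projections, cf.\ \cite{ASS94}. Passing to the complementary set in this way is in the spirit of B\"ottcher's proof \cite{Bot01} of the Borodin-Okounkov formula. Formula \eqref{eq:szego} is a genus zero case of the Szeg\H{o} kernel construction in \cite{Kor04}. The functions $W$ and $m$ of Section \ref{sec:thin} are of the type used in \cite{BE09}. Lemma \ref{lem:res} combines the method of \cite{IIKS90} with the residue formula of \cite{JMU81}. The correction of the phase has the form of the first term of topological recursion at a hard edge \cite{CN17}, although we do not use that theory.

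\paragraph{Notations} We write $e_j$ for the standard basis vectors, $E_{jk}=e_je_k^{\T}$, $\sigma_3=\diag(1,-1)$, and $\|\cdot\|_1$ for the trace norm. Powers and logarithms are principal. On the real line, the subscripts $\pm$ denote boundary values from above and below. The letter $c$ denotes a positive constant that may change from line to line.

\section{Statement of results}

\subsection{A RH characterization of $K_{\tac}$}

Fix $\alpha=\nu-\frac12>-1$ and $\tilde s,\tau\in\R$. For $r\in\R$, the four roots of $\mathsf z(w):=(w^2-r)^2=z$ are
\[
w_1=(r-\sqrt z)^{\frac12},\qquad w_2=(r+\sqrt z)^{\frac12},\qquad w_3=-w_1,\qquad w_4=-w_2.
\]
Put $\rho_1=\rho_3=z^{-1/4}w_1^{-1/2}$ and $\rho_2=\rho_4=z^{-1/4}w_2^{-1/2}$, and define
\[
N_r(z)=\big(\rho_kw_k^{\,j-1}\big)_{j,k=1}^4,\qquad \Theta_r(z)=\diag\big(\theta_r(w_k)\big)_{k=1}^4,\qquad
\theta_r(w)=-\tfrac23w^3+(r-2\tilde s)w+\tau(r-w^2).
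\]
We also need the constant matrices
\[
\Lambda=\tfrac\alpha2\diag(1,-1,-1,1),\qquad J_L=e^{2\pi\ii\Lambda}-\ii(E_{12}+E_{43}),\qquad J_R=I+\ii E_{13},
\]
and, for $z_0\in\{0,1\}$, the piecewise constant matrix
\[
T_{z_0}(z)=\begin{cases}
I\pm\ii E_{31},& 0<\pm\arg(z-z_0)<\pi/4,\\
I\mp\ii e^{\pm\alpha\pi\ii}(E_{21}+E_{34}),& 3\pi/4<\pm\arg z<\pi,\\
I,&\text{elsewhere}.
\end{cases}
\]

\begin{rhp}\label{rhp:Psi}\hfill
\begin{itemize}
\item[\rm(a)] The $4\times4$ matrix $\Psi(z)$ is analytic in $\C\setminus\R$, with continuous boundary values on $\R\setminus\{0\}$.
\item[\rm(b)] $\Psi_+=\Psi_-J_L$ on $(-\infty,0)$, and $\Psi_+=\Psi_-J_R$ on $(0,\infty)$.
\item[\rm(c)] As $z\to\infty$, $\Psi T_0=\big(\Psi_\infty+\Boh(z^{-1})\big)N_0e^{\Theta_0}$ with $\Psi_\infty$ constant and invertible.
\item[\rm(d)] Near $z=0$, $\Psi=E(z)(I+n(z))z^\Lambda$. Here $E$ is analytic and invertible, $n(z)=o(z^{-1})$, and $n$ vanishes outside the entries $(1,2)$, $(1,3)$, $(4,3)$.
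\end{itemize}
\end{rhp}

This is Delvaux's problem in a convenient normalization; Appendix \ref{app:Del} gives the dictionary. By \cite[Theorem 2.2]{Del13} it has a solution for all the above parameters. The determinant of $\Psi$ is a non-zero constant. The kernel of \cite{Del13,LYZ} is
\begin{equation}\label{def:K}
K_{\tac}(u,v)=\frac{\bfh(v)^{\T}\bff(u)}{u-v},\qquad \bff=\Psi e_1,\qquad \bfh^{\T}=\frac1{2\pi}e_3^{\T}\Psi^{-1}.
\end{equation}
By (b) and (d), $z^{-\alpha/2}\bff$ and $z^{-\alpha/2}\bfh$ are entire. Thus $K_{\tac}$ is $(uv)^{\alpha/2}$ times an entire function, and Taylor expansion shows that $\mathcal K_s$ is trace class.

\subsection{Main results}

Let $F(s;\gamma)=\ln\det(I-\gamma\mathcal K_s)$ and $\beta=\frac1{2\pi\ii}\ln(1-\gamma)$, and let $G$ be the Barnes $G$-function.

\begin{theorem}\label{th:main}
Let $\alpha>-1$. As $s\to+\infty$,
\begin{equation}\label{eq:main1}
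F(s;1)=-\frac1{12}s^{\frac32}+\frac{\tilde s}2s-\tilde s^2\sqrt s+\frac{4\alpha^2-1}{16}\ln s-\frac1{16}\ln s+C+\Boh(s^{-\frac12}),
\end{equation}
where $C$ is independent of $s$. For $0\le\gamma<1$,
\begin{equation}\label{eq:main2}
F(s;\gamma)=\frac43\beta\ii s^{\frac34}-4\beta\ii\tilde ss^{\frac14}-\frac34\beta^2\ln s-\beta^2\ln8+\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(s^{-\frac14}).
\end{equation}
The errors are uniform for $\tilde s,\tau$ in compact subsets of $\R$ and, in \eqref{eq:main2}, for $\gamma$ in compact subsets of $[0,1)$.
\end{theorem}

As in \cite{LYZ}, we do not evaluate $C$. The error in \eqref{eq:main1} improves on the $\Boh(s^{-1/4})$ given there. The Hamiltonian representation of \cite{LYZ} is neither used nor reproved.

\begin{remark}[Corrections to {\cite[Theorem 2.5]{LYZ}}]
That theorem cannot be proved exactly as printed. It has $-\frac3{128}\ln s$ in place of $-\frac1{16}\ln s$ in \eqref{eq:main1}. It also adds to \eqref{eq:main2} the terms $(D_{\nu,1}+\frac{13}{24})\beta^2+D_{\nu,2}\beta^4$, where the $D_{\nu,j}$ involve Painlev\'e II data. These terms do not vanish identically: their definition and \cite[Proposition 3.1]{Del13} give $2D_{\nu,1}-5D_{\nu,2}\sim-\frac{94}3\tilde s^6$ as $\tilde s\to+\infty$.

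There is an independent check. For $\alpha=\mp\frac12$ the kernel is, after a change of variables, the even or odd part of the symmetric tacnode kernel \cite{LW17}. The two functions $F$ must therefore add up to the logarithm of the tacnode determinant on $(-\sqrt s,\sqrt s)$. By \cite{YZ24}, the latter has logarithmic term $-\frac18\ln s$ when $\gamma=1$, and constant term $2\ln(G(1+\beta)G(1-\beta))-\beta^2\ln64$ when $\gamma<1$. Theorem \ref{th:main} agrees with both, and the printed formulas do not.

Finally, the uniformity in $\tilde s\in\R$ stated in \cite{LYZ} has to be understood locally. Indeed $F(16s;\gamma)-F(s;\gamma)\le0$, while for $0<\gamma<1$ the same difference of the expansions tends to $+\infty$ with $\tilde s$.
\end{remark}

Let $\mathcal N(s)$ be the number of particles in $(0,s)$, and let $\gamma_E$ be Euler's constant.

\begin{corollary}\label{cor}
As $s\to+\infty$,
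\[
\mathbb E\,\mathcal N(s)=\frac2{3\pi}s^{\frac34}-\frac{2\tilde s}\pi s^{\frac14}+\Boh(s^{-\frac14}),\qquad
\Var\mathcal N(s)=\frac3{8\pi^2}\ln s+\frac{1+\gamma_E+\ln8}{2\pi^2}+\Boh(s^{-\frac14}).
\]
\end{corollary}

Apart from Delvaux's existence theorem and textbook material, the proofs use one external result, which supplies the Barnes function in \eqref{eq:main2}. The Airy kernel
\[
K_{\Ai}(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}
\]
defines an orthogonal projection on $L^2(\R)$. Let $A_{\Ai}$ be its compression to $L^2(-\ell,\infty)$. The following asymptotics are due to Bothner and Buckingham \cite{BB18}. We quote them from \cite[Theorem 1.1 with $m=1$, and the discussion after it]{CC20}, where $\beta$ has the opposite sign. As $\ell\to+\infty$, uniformly for $\gamma$ in compact subsets of $[0,1)$,
\begin{gather}
\ln\det(I-\gamma A_{\Ai})=\tfrac43\beta\ii\ell^{\frac32}-\tfrac32\beta^2\ln(4\ell)+\ln\big(G(1+\beta)G(1-\beta)\big)+\Boh(\ell^{-\frac32}\ln\ell),\label{eq:Airy}\\
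\tr A_{\Ai}=\frac{2\ell^{3/2}}{3\pi}+\Boh(\ell^{-\frac32}\ln\ell),\qquad
\tr(A_{\Ai}-A_{\Ai}^2)=\frac{3\ln(4\ell)}{4\pi^2}+\frac{1+\gamma_E}{2\pi^2}+\Boh(\ell^{-\frac32}\ln\ell).\label{eq:Airy2}
\end{gather}

\paragraph{Organization of the rest of the paper}
Section \ref{sec:pre} contains three elementary lemmas. Sections \ref{sec:one} and \ref{sec:thin} are independent of each other and treat $\gamma=1$ and $\gamma<1$ respectively. The proofs are completed in Section \ref{sec:proof}. All estimates as $s\to+\infty$ are locally uniform in $\tilde s$ and $\tau$.

\section{Preliminaries}\label{sec:pre}

\begin{lemma}\label{lem:N}
Let $r\in\R$ and $(\epsilon_1,\epsilon_2,\epsilon_3,\epsilon_4)=(-1,1,1,-1)$.
\begin{itemize}
\item[\rm(i)] Let $\Theta=\diag(\theta(w_k))$ for a rational function $\theta$. Then $N_re^{\Theta}T_{z_0}^{-1}$ has the jump $J_L$ on $(-\infty,0)$ and the jump $J_R$ on $(\max(r^2,z_0),\infty)$.
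\item[\rm(ii)] $\det N_r$ is a non-zero constant, and $N_r^{\pm1}=\Boh(|z|^{3/8})$ as $z\to\infty$.
\item[\rm(iii)] We have
\begin{equation}\label{eq:szego}
\frac{\big(N_r(v)^{-1}N_r(u)\big)_{jk}}{u-v}=\frac{\epsilon_j\,\rho_j(v)\rho_k(u)}{4\,(w_k(u)-w_j(v))}.
\end{equation}
The matrix $N_r^{-1}N_r'$ has zero diagonal, and its other entries are $\epsilon_j\rho_j\rho_k/(4(w_k-w_j))$. In particular it is $\Boh(z^{-1})$ at infinity.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On the first interval, $w_{1,\pm}=w_{2,\mp}$ and $z_+^{-1/4}=-\ii z_-^{-1/4}$. On the second, $w_{1,+}=-w_{1,-}$ and $\rho_{1,+}=\ii\rho_{1,-}$. So the jumps of $N_re^\Theta$ are
\[
-\ii(E_{12}+E_{21}+E_{34}+E_{43})=T_{z_0,-}^{-1}J_LT_{z_0,+},\qquad \ii(E_{13}+E_{31})+E_{22}+E_{44}=T_{z_0,-}^{-1}J_RT_{z_0,+}.
\]

(ii) The Vandermonde determinant is a constant multiple of $zw_1w_2=(\rho_1\rho_2)^{-2}$. Row $j$ of $N_r$ is $\Boh(|z|^{(2j-5)/8})$, and Cramer's rule bounds the inverse.

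(iii) Row $j$ of the inverse Vandermonde matrix at $v$ lists the coefficients of the Lagrange polynomial $(\mathsf z(w)-v)/\big(\mathsf z'(w_j)(w-w_j)\big)$. Evaluating it at $w=w_k(u)$ and using $\mathsf z'(w_j)=4\epsilon_j\rho_j^{-2}$ gives \eqref{eq:szego}. Now let $u\to v$. The diagonal entries of $N_r(v)^{-1}N_r(u)$ are symmetric in $u,v$ and equal to $1$ at $u=v$, so their first derivatives vanish there.
\end{proof}

\begin{lemma}\label{lem:Q}
For every $r\in\R$ we have $\Theta_r-\Theta_0=\Boh(|z|^{-1/4})$ as $z\to\infty$. For $r=2\tilde s$ and large $|z|$,
\begin{equation}\label{eq:Q}
\Psi=Q\,N_re^{\Theta_r}T_0^{-1},\qquad Q(z)=Q_\infty+\Boh(z^{-1}),\qquad Q'(z)=\Boh(z^{-2}).
\end{equation}
Here $Q_\infty$ is invertible, and $Q$ is analytic off the four rays $\arg z=\pm\frac\pi4,\pm\frac{3\pi}4$.
\end{lemma}

\begin{proof}
The first claim follows from the binomial series. By Lemma \ref{lem:N}, the matrix $N_0e^{\Theta_0}(N_re^{\Theta_r})^{-1}$ and its inverse are then single-valued and $\Boh(|z|^{3/4})$ near infinity. Hence they are analytic at infinity, and (c) gives the expansion of $Q$. By Lemma \ref{lem:N}(i), $Q$ has no jump on $\R$.

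With $\psi=\frac34|\arg z|$, the real part of $\Theta_r$ is $\frac23|z|^{3/4}\diag(\sin\psi,-\cos\psi,-\sin\psi,\cos\psi)+\Boh(|z|^{1/2})$. So the jump of $Q$ on each ray is exponentially close to $I$ in a sector around that ray. The expansion of $Q$ therefore persists in slightly larger sectors, and Cauchy's estimate bounds $Q'$.
\end{proof}

\begin{lemma}\label{lem:C}
Let $Y$ be analytic in $\C\setminus[0,\infty)$, with $Y=\Boh(|z|^{3/4})$ at infinity and $Y=o(z^{-1})$ at $0$. Suppose that its boundary values on $(0,\infty)$ are continuous, except possibly for one logarithmic singularity, and that $Y_+-Y_-=-2\pi\ii\,\bfa\bfb^{\T}$ for vector functions $\bfa,\bfb$. Then
\[
\frac{Y(u)-Y(v)}{u-v}=\int_0^\infty\frac{\bfa(t)\bfb(t)^{\T}}{(u-t)(t-v)}\ud t,\qquad u,v\notin[0,\infty).
\]
\end{lemma}

\begin{proof}
Integrate $Y(t)/((t-u)(t-v))$ over a keyhole contour.
\end{proof}

\section{Large $s$ analysis with $\gamma=1$}\label{sec:one}

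In this section $r=1$ and $N=N_1$. Put
\[
\lambda=s^{\frac34},\qquad \kappa=1-2\tilde ss^{-\frac12},\qquad \hat\tau=\tau s^{-\frac14},\qquad g(w)=-\tfrac23w^3+\kappa w+\hat\tau(1-w^2),
\]
so that $\lambda g(w)=\theta_{\sqrt s}(s^{1/4}w)$. The map $\mathsf z(w)=(w^2-1)^2$ has three critical points $b$. To each we attach the pair $(j,k)$ of roots that meet there, and a Bessel order $a$:
\[
\begin{array}{c|c|c|c|c}
b&\mathsf z(b)&(j,k)&a&g'(b)\\\hline
0&1&(1,3)&0&\kappa\\
1&0&(1,2)&\alpha&\kappa-2-2\hat\tau\\
-1&0&(4,3)&\alpha&\kappa-2+2\hat\tau
\end{array}
\]
With $\mu_a=(4a^2-1)/8$, the corrected phase is
\begin{equation}\label{def:phi}
\phi(w)=\lambda g(w)-\frac1\lambda\sum_{b}\frac{\mu_a}{g'(b)(w-b)},\qquad \Phi(z)=\diag\big(\phi(w_k)\big)_{k=1}^4.
\end{equation}

\begin{proposition}\label{prop:X}
There is $\varepsilon>0$ such that, for large $s$, there exists an invertible matrix function $X$, analytic in $\C\setminus((-\infty,0]\cup[1,\infty))$, with the following properties.
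\begin{itemize}
\item[\rm(a)] $X$ has the jump $J_L$ on $(-\infty,0)$ and the jump $J_R$ on $(1,\infty)$.
\item[\rm(b)] Near $0$, $X$ has the form described in RH problem \ref{rhp:Psi}(d). Near $1$,
\[
X(z)=E_1(z)\Big(I-\frac1{2\pi}\ln(1-z)E_{13}\Big),
\]
with $E_1$ analytic and invertible.
\item[\rm(c)] $XT_1=SNe^\Phi$, where $S$ is bounded near infinity. On the circle $|z-1|=\varepsilon/2$, both $S-I$ and $S'$ are $\Boh(\lambda^{-2})$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Global parametrix.} Outside the discs of radius $\varepsilon$ about $0$ and $1$, put $P=Ne^\Phi T_1^{-1}$. By Lemma \ref{lem:N}(i), it has the required jumps on $\R$. Its jumps on the four rays of $T_1$ involve $e^{\phi(w_3)-\phi(w_1)}$ on the right, and $e^{\phi(w_2)-\phi(w_1)}$ and $e^{\phi(w_3)-\phi(w_4)}$ on the left.

To estimate them, let $g_0(w)=w-\frac23w^3$. Then
\[
g_0(w_1)-g_0(w_3)=2g_0(w_1),\qquad g_0(w_1)-g_0(w_2)=g_0(w_4)-g_0(w_3)=\sqrt2\,g_0\Big(\frac{w_2-w_1}{\sqrt2}\Big).
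\]
The two arguments $\omega$ on the right-hand sides satisfy $\omega^2=1-\sqrt z$ and $\omega^2=1-\sqrt{1-z}$ respectively. For non-real $z$, both have $\Re\omega>0$ and $\Re\omega^2\le1$. Hence, on the rays,
\[
\Re g_0(\omega)=\Re\omega\,\Big(1-\tfrac23\Re\omega^2+\tfrac43(\Im\omega)^2\Big)\ge\tfrac13\Re\omega\,\big(1+4(\Im\omega)^2\big)\ge c|z|^{\frac34}.
\]
Since $\phi(w_k)-\lambda g_0(w_k)=\Boh(\lambda s^{-1/4}|z|^{1/2})$ there, we get $P_-P_+^{-1}=I+\Boh(e^{-c\lambda|z|^{3/4}})$ on the rays.

\emph{Local parametrices.} For each row of the table, put
\[
\xi=\tfrac\lambda2\big(g(w_j)-g(w_k)\big).
\]
Then $\xi/\lambda$ equals $\sqrt{1-z}$ (if $b=0$) or $\sqrt z$ (if $b=\pm1$) times a function that is analytic near $\mathsf z(b)$ and positive on the real axis. We fix $\varepsilon$ so small that $\xi^2/\lambda^2$ is conformal in the disc for all large $s$. Inside the discs, put $P=Ne^\Phi\widehat B$. Here $\widehat B$ acts on each ordered pair of indices $(j,k)$ belonging to that disc as
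\[
e^{-(\xi-\mu_a/\xi)\sigma_3}B_a(\xi),
\]
with $B_a$ from Appendix \ref{app:Bes}, and as the identity on any remaining indices.

Regard $\xi$ as a function of $w=w_j$. It is a local coordinate at $b$, with $\xi\sim\lambda g'(b)(w-b)$, and it takes the value $-\xi$ at $w_k$. By the choice \eqref{def:phi}, the function $\eta(w)=\phi(w)-\xi+\mu_a/\xi$ is analytic at $b$. Columns $j,k$ of $Ne^\Phi$, multiplied by $e^{-(\xi-\mu_a/\xi)\sigma_3}$, are columns $j,k$ of $N$ multiplied by $e^{\eta(w_j)}$ and $e^{\eta(w_k)}$. They therefore have the form $\xi^{-1/2}(\mathbf p\pm\xi\mathbf q)$, where $\mathbf p$ and $\mathbf q$ are analytic in $\xi^2$, and hence in $z$. By \eqref{def:B}, columns $j,k$ of $P$ are
\[
\sqrt{2\pi}\,\big(\mathbf p+\tfrac12\mathbf q,\ \mathbf q\big)\,\mathcal B_a(\xi).
\]
Now \eqref{eq:Bjump} and \eqref{eq:Bzero} show that $P$ satisfies (a) and (b) in the discs. The analytic prefactors are invertible because $\det P=\det N\,e^{\tr\Phi}$ stays away from $0$.

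The signs of $\Im\xi$ and $\Im z$ agree near $0$ and are opposite near $1$. So wherever $T_1\ne I$, it is the triangular factor in \eqref{eq:Binf} on each pair $(j,k)$. Wherever $T_1=I$, we have $|\arg\xi|\le\frac\pi2-c$. Since $\eta(w_j)-\eta(w_k)=\Boh(\lambda^{-1})$ away from the centre, \eqref{eq:Binf} gives
\begin{equation}\label{eq:match}
PT_1=\big(I+\Boh(\lambda^{-2})\big)Ne^\Phi,\qquad \varepsilon/2\le|z-\mathsf z(b)|\le\varepsilon.
\end{equation}
Like \eqref{eq:Binf}, this estimate may be differentiated.

\emph{Final transformation.} On the two circles and the four rays, $P_-P_+^{-1}-I$ is piecewise analytic and $\Boh(\lambda^{-2})$ in $L^1\cap L^\infty$. By the small norm theorem \cite{Deift}, there is a function $R$, analytic off this contour, with $R_+=R_-P_-P_+^{-1}$ and $R=I+\Boh(\lambda^{-2})$ uniformly. Then $X=RP$ has all the stated properties. The bound on $S'$ follows from \eqref{eq:match} and Cauchy's estimate for $R'$.
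\end{proof}

\begin{lemma}\label{lem:res}
For large $s$, the operator $I-\mathcal K_s$ is invertible, and
\begin{equation}\label{eq:res}
s\,\frac{\ud}{\ud s}F(s;1)=\frac12\Res_{z=1}\tr\big(X'X^{-1}\big)^2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and put
\[
Y(z)=X(z/s)\Psi(z)^{-1},\qquad \widehat\bff(z)=X(z/s)e_1,\qquad \widehat\bfh(z)^{\T}=\frac1{2\pi}e_3^{\T}X(z/s)^{-1}.
\]
The only jump of $Y$ is $Y_+-Y_-=-2\pi\ii\,\widehat\bff\,\bfh^{\T}$ on $(0,s)$. By Proposition \ref{prop:X}(b), $Y$ is $o(z^{-1})$ at $0$ and at most logarithmic at $s$.

As $z\to\infty$, we have $\Phi(z/s)-\Theta_0(z)\to0$ by Lemma \ref{lem:Q}. Also $T_1(z/s)^{-1}T_0(z)$ differs from $I$ only by $\pm\ii E_{31}$, in two half-strips where $e^{\Theta_0}E_{31}e^{-\Theta_0}$ decays. Hence $Y=\Boh(|z|^{3/4})$, and Lemma \ref{lem:C} applies.

Multiply its conclusion by $\widehat\bfh(v)^{\T}$ on the left and by $\bff(u)$ on the right. Use $Y\bff=\widehat\bff$ and $\widehat\bfh^{\T}Y=\bfh^{\T}$, and let $u,v$ tend to points of $(0,s)$. The result is
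\[
\widehat K(u,v)-K_{\tac}(u,v)=\int_0^sK_{\tac}(u,t)\widehat K(t,v)\ud t,\qquad \widehat K(u,v):=\frac{\widehat\bfh(v)^{\T}\widehat\bff(u)}{u-v}.
\]
The kernel $\widehat K$ is $(uv)^{\alpha/2}$ times a function analytic near $[0,s]^2$, so it is Hilbert-Schmidt. Thus $I-\mathcal K_s$ is invertible with resolvent kernel $\widehat K$. The usual formula for the derivative with respect to an endpoint \cite{TW94} gives
\[
s\,\frac{\ud}{\ud s}F(s;1)=-s\widehat K(s,s)=-\frac1{2\pi}\big(E_1^{-1}E_1'\big)_{31}(1).
\]
This is \eqref{eq:res}, since $X'X^{-1}$ is similar to $E_1^{-1}E_1'-\frac{E_{13}}{2\pi(z-1)}$.
\end{proof}

\section{Comparison with the Airy kernel for $0\le\gamma<1$}\label{sec:thin}

In this section $r=2\tilde s$, $N=N_r$, $\Theta=\Theta_r$ and $\ell=\sqrt s-2\tilde s$. Thus $\theta_r(w_1)=\tau\sqrt z-\frac23w_1^3$. Consider the conjugated kernel $K(u,v)=e^{-\tau\sqrt u}K_{\tac}(u,v)e^{\tau\sqrt v}$ on $(0,\infty)$. We write it, and the Airy projection, in block form:
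\[
K=\begin{pmatrix}A&U\\V&I-H\end{pmatrix},\qquad K_{\Ai}=\begin{pmatrix}A_{\Ai}&U_{\Ai}\\U_{\Ai}^*&I-H_{\Ai}\end{pmatrix}.
\]
The decompositions are $L^2(0,s)\oplus L^2(s,\infty)$ and $L^2(-\ell,\infty)\oplus L^2(-\infty,-\ell)$ respectively. The operator $A$ is similar to $\mathcal K_s$. We identify the two second summands by the unitary change of variable $u\mapsto2\tilde s-\sqrt u$.

\subsection{The kernel on $(s,\infty)$}

\begin{lemma}\label{lem:tail}
Let $Q(z)$ be analytic for $|\arg z|<\pi/4$ and large $|z|$, with $Q=Q_\infty+\Boh(z^{-1})$ and $Q_\infty$ invertible. Let $\bfa(u),\bfb(u)=\Boh(u^p)$ as $u\to+\infty$, where $0\le p<\frac12$. Then the operator on $L^2(s,\infty)$ with kernel
\[
\frac{\bfb(v)^{\T}\big(Q(v)^{-1}Q(u)-I\big)\bfa(u)}{u-v}
\]
has trace norm $\Boh(s^{2p-1})$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the two rays $s/2+e^{\pm\pi\ii/8}[0,\infty)$, oriented with $(s,\infty)$ on the left. By Cauchy's formula, the kernel equals
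\[
\frac1{2\pi\ii}\int_\Gamma\frac{\bfb(v)^{\T}Q(v)^{-1}}{t-v}\,\big(Q(t)-Q_\infty\big)\,\frac{\bfa(u)}{t-u}\ud t.
\]
For $t\in\Gamma$ and $u\ge s$ we have $|t-u|\ge c(|t|+u)$. The integrand is therefore a finite rank operator whose trace norm is bounded by a constant times $|t|^{-1}\int_0^\infty u^{2p}(|t|+u)^{-2}\ud u=\Boh(|t|^{2p-2})$. Integrate this over $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:tail}
As $s\to+\infty$, $\|H-H_{\Ai}\|_1=\Boh(s^{-1/4})$.
\end{proposition}

\begin{proof}
For large $u>0$, \eqref{eq:Q} gives $e^{-\tau\sqrt u}\bff=Q\bfa$ and $e^{\tau\sqrt u}\bfh^{\T}=\bfb^{\T}Q^{-1}$, where
\begin{equation}\label{eq:ab}
\bfa=e^{-\tau\sqrt u}N_+e^{\Theta_+}(e_1-\ii e_3),\qquad \bfb^{\T}=\frac{e^{\tau\sqrt u}}{2\pi}(\ii e_1+e_3)^{\T}e^{-\Theta_+}N_+^{-1}.
\end{equation}
Both are $\Boh(u^{3/8})$, because $w_{1,+}$ is purely imaginary. By Lemma \ref{lem:tail}, replacing $K$ on $(s,\infty)$ by $\bfb(v)^{\T}\bfa(u)/(u-v)$ costs $\Boh(s^{-1/4})$ in trace norm.

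Put $x=\sqrt u-2\tilde s$, $y=\sqrt v-2\tilde s$ and $\vartheta_x=\frac23x^{3/2}-\frac\pi4$. Then $w_{1,+}(u)=-\ii\sqrt x$ and $\rho_{1,+}(u)=e^{\pi\ii/4}(ux)^{-1/4}$. Formula \eqref{eq:szego} with $j,k\in\{1,3\}$ shows that the new kernel, including the Jacobian factor $2(uv)^{1/4}$, is
\begin{equation}\label{eq:free}
\frac1{2\pi(xy)^{1/4}}\left(\frac{\sin(\vartheta_x-\vartheta_y)}{\sqrt x-\sqrt y}+\frac{\sin(\vartheta_x+\vartheta_y)}{\sqrt x+\sqrt y}\right)=\frac{\big(\Omega(y)^{-1}\Omega(x)\big)_{21}}{\pi(x-y)},
\end{equation}
where
\[
\Omega(x)=x^{-\sigma_3/4}\begin{pmatrix}\cos\vartheta_x&-\sin\vartheta_x\\ \sin\vartheta_x&\cos\vartheta_x\end{pmatrix}.
\]
On the other hand, $K_{\Ai}(-x,-y)$ is the right-hand side of \eqref{eq:free} with $\Omega$ replaced by
\[
\Omega_{\Ai}(x)=\sqrt\pi\begin{pmatrix}\Ai(-x)&\Bi(-x)\\ \Ai'(-x)&\Bi'(-x)\end{pmatrix}.
\]
The classical asymptotics of $\Ai\pm\ii\Bi$ and their derivatives \cite[(9.2.11), \S9.7]{DLMF} give
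\[
\Omega_{\Ai}\Omega^{-1}=x^{-\sigma_3/4}\big(I+\Boh(x^{-3/2})\big)x^{\sigma_3/4}=I+\Boh(x^{-1}),\qquad |\arg x|<\pi/4.
\]
Lemma \ref{lem:tail} with $p=\frac14$ now bounds the remaining difference on $L^2(\ell,\infty)$ by $\Boh(\ell^{-1/2})=\Boh(s^{-1/4})$.
\end{proof}

The bounds on \eqref{eq:ab} also show that $K(u,v)$ and $K(v,u)$ are $\Boh(u^{\alpha/2}v^{-5/8})$ for bounded $u$ and $v\to+\infty$. So for large $s$ the blocks $U$ and $V$ are Hilbert-Schmidt, and $K$ is a bounded operator on $L^2(0,\infty)$.

\subsection{The projection property and the mean}

\begin{proposition}\label{prop:proj}
We have $K^2=K$. Moreover, $\tr A=\frac2{3\pi}\ell^{3/2}+\Boh(s^{-1/4})$ as $s\to+\infty$.
\end{proposition}

\begin{proof}
Let $\Pi=\diag(1,1,0,0)$ and $W=\Psi\Pi\Psi^{-1}$. Since $J_L$ commutes with $\Pi$, the only jump of $W$ is
\[
W_+-W_-=-\ii\Psi_+E_{13}\Psi_+^{-1}=-2\pi\ii\,\bff\bfh^{\T}\qquad\text{on }(0,\infty).
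\]
Near $0$ we have $W=E(\Pi+n\Pi-\Pi n)E^{-1}=o(z^{-1})$. Near infinity, \eqref{eq:Q} gives $W=QN\widetilde\Pi N^{-1}Q^{-1}$, where $\widetilde\Pi=e^\Theta T_0^{-1}\Pi T_0e^{-\Theta}$. This matrix equals $\Pi\mp\ii e^{4w_1^3/3}E_{31}$ for $0<\pm\arg z<\pi/4$, and it equals $\Pi$ elsewhere. In particular,
\begin{equation}\label{eq:Pi}
\widetilde\Pi=\Pi+\Boh\big(e^{-c|z|^{3/4}|\arg z|}\big)E_{31},
\end{equation}
so $W=\Boh(|z|^{3/4})$.

Apply Lemma \ref{lem:C} to $W$, and multiply by $\bfh(v)^{\T}$ on the left and by $\bff(u)$ on the right. Since $W\bff=\bff$ and $\bfh^{\T}W=0$, we obtain
\[
K_{\tac}(u,v)=\int_0^\infty K_{\tac}(u,t)K_{\tac}(t,v)\ud t.
\]
The integrand is $\Boh(t^\alpha)$ at $0$ and $\Boh(t^{-5/4})$ at infinity, locally uniformly in $u,v$. So the identity extends to $u,v>0$, and Fubini's theorem gives $K^2=K$.

For the mean, let
\[
m(z)=\tr\big(\Pi\Psi^{-1}\Psi'\big)=\tr\big(W\Psi'\Psi^{-1}\big).
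\]
As $\Psi'\Psi^{-1}$ has no jumps, the only jump of $m$ is $m_+-m_-=-2\pi\ii\,\bfh^{\T}\bff'=-2\pi\ii K(t,t)$ at $t>0$. Near $0$ we have $m=\tr(WE'E^{-1})=o(z^{-1})$, because $\tr(\Pi\Lambda)=\tr(\Pi n')=0$. Hence
\[
\tr A=\frac1{2\pi\ii}\int_{|z|=s}m(z)\ud z,
\]
where the circle runs counterclockwise from $s+\ii0$ to $s-\ii0$. On this circle, \eqref{eq:Q}, \eqref{eq:Pi} and Lemma \ref{lem:N} give
\[
m=\tr\Big(\widetilde\Pi\big(\Theta'+N^{-1}N'+N^{-1}Q^{-1}Q'N\big)\Big)=\tr(\Pi\Theta')+\Boh\big(s^{-1}e^{-cs^{3/4}|\arg z|}\big)+\Boh(s^{-\frac54}).
\]
The two errors integrate to $\Boh(s^{-3/4})$ and $\Boh(s^{-1/4})$. The function $\tr(\Pi\Theta)=\theta_r(w_1)+\theta_r(w_2)$ is continuous across the negative axis, and its increment along the circle is $\frac43\ii\ell^{3/2}$.
\end{proof}

\subsection{A trace identity}

\begin{lemma}\label{lem:dual}
Let $\left(\begin{smallmatrix}A&U\\V&I-H\end{smallmatrix}\right)$ be a bounded idempotent, with $A$ trace class and $U,V$ Hilbert-Schmidt. Then
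\[
\tr(A-A^k)=\tr(H-H^k),\qquad k\ge1.
\]
\end{lemma}

\begin{proof}
Idempotence gives $A-A^2=UV$, $H-H^2=VU$ and $AU=UH$. Hence
\[
\tr\big(A^j(A-A^2)\big)=\tr(UH^jV)=\tr\big(H^j(H-H^2)\big).
\]
Sum over $0\le j\le k-2$.
\end{proof}

The lemma applies to $K$ by Proposition \ref{prop:proj}. It also applies to $K_{\Ai}$, because $U_{\Ai}U_{\Ai}^*=A_{\Ai}-A_{\Ai}^2$ is trace class.

\section{Proofs of main results}\label{sec:proof}

\subsection{Proof of Theorem \ref{th:main} for $\gamma=1$}

We use the notation of Section \ref{sec:one} and evaluate \eqref{eq:res} on the circle $|z-1|=\varepsilon/2$. By Proposition \ref{prop:X}(c), $X'X^{-1}$ is similar there to $\Phi'+N^{-1}N'+\Boh(\lambda^{-2})$. The matrix $\Phi'=\Boh(\lambda)$ is diagonal, while $N^{-1}N'$ has zero diagonal. So
\[
\tr\big(X'X^{-1}\big)^2=\tr(\Phi')^2+\tr\big(N^{-1}N'\big)^2+\Boh(\lambda^{-1}).
\]
Both traces on the right are meromorphic at $z=1$.

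In the first trace, only $w_1$ and $w_3$ contribute to the residue, and together they wind once around $w=0$. From \eqref{def:phi} and $g'(w)=\kappa-2\hat\tau w-2w^2$ we get
\begin{align*}
\Res_{z=1}\tr(\Phi')^2&=\Res_{w=0}\frac{\phi'(w)^2}{4w(w^2-1)}\\
&=-\frac14\left(\lambda^2\kappa^2+\frac{2\mu_0(\kappa-2)}\kappa+\frac{4\mu_\alpha\kappa(\kappa-2)}{(\kappa-2)^2-4\hat\tau^2}\right)+\Boh(\lambda^{-2})\\
&=-\frac{\lambda^2\kappa^2}4-\frac1{16}+\mu_\alpha+\Boh(s^{-\frac12}).
\end{align*}
For the second trace, Lemma \ref{lem:N}(iii) shows that the entries $(1,3)$ and $(3,1)$ contribute
\[
\frac{\rho_1^4}{32w_1^2}=\frac{(1+z^{-1/2})^2}{32(z-1)^2}.
\]
The sum of the other terms is single-valued and $\Boh(|z-1|^{-1/2})$, hence analytic. The residue is therefore $-\frac1{16}$. Altogether,
\[
s\,\frac{\ud}{\ud s}F(s;1)=-\frac18\sqrt s\,(\sqrt s-2\tilde s)^2+\frac{4\alpha^2-1}{16}-\frac1{16}+\Boh(s^{-\frac12}).
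\]
Dividing by $s$ and integrating gives \eqref{eq:main1}.\qed

\subsection{Proof of Theorem \ref{th:main} for $0\le\gamma<1$}

By Propositions \ref{prop:tail} and \ref{prop:proj} and by \eqref{eq:Airy2}, there is $\delta=\Boh(s^{-1/4})$ with
\[
\|H-H_{\Ai}\|_1\le\delta,\qquad |\tr A-\tr A_{\Ai}|\le\delta.
\]
Since $\|H_{\Ai}\|\le1$, we have $\|H^k-H_{\Ai}^k\|_1\le k\delta(1+\delta)^{k-1}$. Lemma \ref{lem:dual}, applied to both projections, then gives
\begin{equation}\label{eq:moments}
\big|\tr A^k-\tr A_{\Ai}^k\big|\le3k\delta(1+\delta)^{k-1},\qquad k\ge1.
\end{equation}
As $0\le\tr A_{\Ai}^k\le\tr A_{\Ai}$, the series $-\sum_{k\ge1}\gamma^k\tr A^k/k$ converges for $|\gamma|(1+\delta)<1$. Its exponential equals $\det(I-\gamma A)$ for small $\gamma$, and hence in this whole disc. It follows that
\[
\big|F(s;\gamma)-\ln\det(I-\gamma A_{\Ai})\big|\le\frac{3\gamma\delta}{1-\gamma(1+\delta)}=\Boh(s^{-\frac14}),
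\]
uniformly for $\gamma$ in compact subsets of $[0,1)$. Now \eqref{eq:main2} follows from \eqref{eq:Airy}, because
\[
\ell^{\frac32}=s^{\frac34}-3\tilde ss^{\frac14}+\Boh(s^{-\frac14}),\qquad \tfrac32\ln(4\ell)=\tfrac34\ln s+\ln8+\Boh(s^{-\frac12}).\eqno\qed
\]

\subsection{Proof of Corollary \ref{cor}}

The mean and variance of $\mathcal N(s)$ are $\tr A$ and $\tr(A-A^2)$. Combine \eqref{eq:moments} for $k=1,2$ with \eqref{eq:Airy2}.\qed

\appendix

\section{The Bessel parametrix}\label{app:Bes}

This is the standard parametrix of \cite{KMVV04} with a different left factor. For $a>-1$, put $\mathsf I=\sqrt{2\pi\xi}\,I_a(\xi)$ and $\mathsf K=\sqrt{2\xi/\pi}\,K_a(\xi)$, and define
\begin{equation}\label{def:B}
B_a(\xi)=\frac12\begin{pmatrix}\mathsf I+\mathsf I'&\mathsf K+\mathsf K'\\ \mathsf I-\mathsf I'&\mathsf K-\mathsf K'\end{pmatrix},\qquad
\mathcal B_a(\xi)=\begin{pmatrix}I_a&K_a/\pi\\ \xi I_a'&\xi K_a'/\pi\end{pmatrix}.
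\end{equation}
The formulas in \cite[\S\S10.27--10.34]{DLMF} give $\det B_a=1$ and
\begin{align}
\mathcal B_a(e^{\pi\ii}\xi)&=\mathcal B_a(\xi)\begin{pmatrix}e^{a\pi\ii}&-\ii\\0&e^{-a\pi\ii}\end{pmatrix},\label{eq:Bjump}\\
\mathcal B_a(\xi)&=\mathcal E_a(\xi^2)\begin{pmatrix}1&\xi^{2a}c_a(\xi)\\0&1\end{pmatrix}\xi^{a\sigma_3}.\label{eq:Bzero}
\end{align}
Here $\mathcal E_a$ is entire, $c_a=-1/(2\sin a\pi)$ for $a\notin\mathbb Z$, and $c_a=(-1)^{a+1}\pi^{-1}\ln\xi$ for $a\in\mathbb Z$.

As $\xi\to\infty$ with $|\arg\xi|\le\frac54\pi$, both $\mathsf K$ and $-\mathsf K'$ equal $e^{-\xi+\mu_a/\xi}(1+\Boh(\xi^{-2}))$ \cite[\S10.40]{DLMF}. Moreover, $\mathsf I(\xi)\mp\ii e^{\pm a\pi\ii}\mathsf K(\xi)=\mathsf K(e^{\mp\pi\ii}\xi)$. Hence
\begin{equation}\label{eq:Binf}
B_a(\xi)\begin{pmatrix}1&0\\ \mp\ii e^{\pm a\pi\ii}&1\end{pmatrix}=\big(I+\Boh(\xi^{-2})\big)e^{(\xi-\mu_a/\xi)\sigma_3},\qquad 0\le\pm\arg\xi\le\frac\pi2.
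\end{equation}
The triangular factor may be omitted when $|\arg\xi|\le\frac\pi2-c$. These estimates hold in slightly larger sectors, so they may be differentiated.

\section{Delvaux's RH problem}\label{app:Del}

Let $M(\zeta)$ be the solution of \cite[RH problem 2.1]{Del13}, with $r_1=r_2=1$, parameters $\tilde s,\nu,\tau$, and ray angles $\varphi_1=\pi/8$, $\varphi_2=3\pi/8$. Let $\Sigma=E_{12}+E_{21}-E_{34}-E_{43}$. By uniqueness, $M(-\zeta)=\Sigma M(\zeta)\Sigma$. The matrix that defines the kernel in \cite{Del13,LYZ} is
\[
\widehat M(z)=\diag\left(\begin{pmatrix}1&-1\\1&1\end{pmatrix},\begin{pmatrix}1&1\\-1&1\end{pmatrix}\right)\zeta^{-\Sigma/2}M(\zeta),\qquad \zeta=\sqrt z.
\]
We set $\Psi=\widehat M\,\diag(1,1,\ii,-\ii)\,T_0^{-1}$. Delvaux's kernel
\[
\frac1{2\pi\ii(u-v)}(e_3-e_1)^{\T}\widehat M_+(v)^{-1}\widehat M_+(u)(e_1+e_3)
\]
then becomes \eqref{def:K}. We check the conditions of RH problem \ref{rhp:Psi}.

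\emph{Items (a) and (b).} The factor $T_0^{-1}$ removes the jumps on the four non-real rays. The symmetry gives $\widehat M_+=-\ii\widehat M_-\Sigma$ on $(-\infty,0)$. So the jumps of $\Psi T_0$ on $\R$ are the two matrices displayed in the proof of Lemma \ref{lem:N}(i).

\emph{Item (c).} The expansion of $M$ at infinity has the prefactor $I+M_1/\zeta+M_2/\zeta^2+\Boh(\zeta^{-3})$. By the symmetry, $M_1$ anticommutes with $\Sigma$ and $M_2$ commutes with it. Conjugation by $\zeta^{-\Sigma/2}$ therefore turns the prefactor into an invertible constant plus $\Boh(z^{-1})$. The remaining factors of $\Psi T_0$ form the matrix with $k$-th column $2^{-1/2}\rho_k(-w_k^2,1,\ii w_k^3,\ii w_k)^{\T}e^{\theta_0(w_k)}$, where $r=0$. This is a constant invertible matrix times $N_0e^{\Theta_0}$.

The error in (c) is locally uniform in $\tilde s$ and $\tau$. To see this, take nearby parameters with phase $\Theta_0^*$, and use as a parametrix $\Psi$ inside a large disc and $\Psi T_0e^{\Theta_0^*-\Theta_0}T_0^{-1}$ outside it. The remaining RH problem has small norm.

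\emph{Item (d).} The matrix $Z=\Psi z^{-\Lambda}$ has the jump $J_Z=I+\ii x^\alpha E_{13}$ for $x>0$, and $J_Z=I-\ii|x|^\alpha(E_{12}+E_{43})$ for $x<0$. Delvaux's conditions at the origin say that $M=\Boh(|\zeta|^{-|\nu|})$, and that columns 1 and 4 of $M$ are $\Boh(|\zeta|^\nu)$ for $\varphi_1<|\arg\zeta|<\varphi_2$. So columns 1 and 4 of $Z$ are meromorphic at $0$ and bounded in a sector, hence analytic. Columns 2 and 3 are $\Boh(|z|^{\min(\alpha,-1/2)})$. Put
\[
n(z)=\frac1{2\pi\ii}\int_{-1}^1\frac{J_Z(x)-I}{x-z}\ud x=o(z^{-1}).
\]
Then $E=Z(I-n)$ has no jump near $0$ and is $o(z^{-1})$, so it is analytic. Finally, $\det\Psi$ has no jumps, equals $\det E$ near $0$, and has a non-zero limit at infinity. It is therefore a non-zero constant, and $E$ is invertible.

\end{document}
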